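\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{From Hyper Roughness to Jumps by Wald's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abi Jaber, Attal and Rosenbaum proved that the hyper-rough square-root process $X$ and its martingale $M$ converge jointly, as the Hurst index $H$ tends to $-1/2$, to an inverse Gaussian process and its compensated version. We give a short proof of their theorem, in the same topology $M_1\otimes S$ and with the almost sure representation. After a time change, $X_t$ and its candidate limit are two stopping times of one drifted Brownian motion. Wald's identity bounds their $L^1$ distance by the error made in replacing the kernel with a Dirac mass. The proof needs no tightness, no characteristic functional and no identification of limit points, and it yields the rate $H+1/2$.
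\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications:} 60B10, 60F05 (primary), 60G22, 60G40, 60G51 (secondary).

\section{Introduction}

The rough square-root process solves a stochastic Volterra equation whose kernel is proportional to $t^{H-1/2}$, with Hurst index $H\in(0,1/2]$. Its time integral $X$ satisfies a closed equation, driven by a martingale $M$ whose bracket is a multiple of $X$. That equation only requires an integrable kernel, so it remains meaningful in the \textit{hyper-rough} range $H\in(-1/2,0]$; see \citet{JR20} and \citet{AJ21}.\\

At $H=-1/2$ the continuity of the paths is lost. \citet*[Theorem~3.1]{AAR} showed that $X$ converges to an inverse Gaussian L\'evy process in Skorokhod's $M_1$ topology, jointly with $M$ in the $S$ topology of \citet{Jak97}. They establish tightness in both topologies and extract limits through a representation theorem for nonmetrizable spaces. They then identify the limiting law by passing to the limit in a Riccati--Volterra equation. Related limits under fast mean reversion appear in \citet{Mec15}, \citet{McC21}, \citet{AD24} and \citet{BF25}.\\

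The work closest to ours is that of \citet*{AAS}. They write $M$ as a time-changed Brownian motion, and characterize the joint weak limit of that Brownian motion and $X$ from the dynamics, using a topological framework for time-changed paths and a martingale argument. Their result is more general than the one treated here, as it covers other kernels and nonaffine clocks. The $M_1$ limit of $X$ was also recovered by \v{Z}itkovi\'c from a stability result for Feller random measures, as reported in \citet*[Section~1]{WXZ}.\\

Since the candidate limit is explicit, one may ask:
\begin{center}
\textit{Can $X$ be compared with its limit directly, for a fixed value of $H$?}
\end{center}
We do this with a two-line consequence of Wald's identity (Lemma~\ref{lem:wald}). It replaces both the compactness step and the identification of the limit. All that is then needed from the Volterra equation is a first-moment estimate. To our knowledge, the resulting inequality \eqref{eq:coupling} and the rate it gives are new.\\

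Several other ingredients are borrowed. The time change is used by \citet{JR20}, \citet{McC21} and \citet{AAS}, and it underlies the heuristics of \citet[Section~2]{AAR}. The increment bound in Lemma~\ref{lem:estimates} is from \citet[Lemma~3.2]{AAR}. The $S$-convergence in Lemma~\ref{lem:paths} is a special case of \citet[Proposition~2.2]{AAS}. We prove both in full. Finally, \citet{WXZ} also combine fixed-time $L^1$ bounds with monotonicity, for Hawkes processes, where the bounds come from the cluster representation.\\

We work in the setting of \citet{AAR}. Fix $T>0$ and $V_0,\lambda,\theta\ge0$. For the parameters of the limit to be defined, we take $\nu\ne0$ and $g_0:=V_0+\lambda\theta>0$. Let $H^n>-1/2$ tend to $-1/2$, and put $h_n:=H^n+1/2$ and
\[
K^n(t):=h_n\,t^{h_n-1},\qquad G_0^n(t):=V_0\,t+\lambda\theta\,\frac{t^{1+h_n}}{1+h_n},\qquad G_0(t):=g_0\,t .
\]
For each $n$, on a filtered probability space satisfying the usual conditions, let $X^n$ be a continuous nondecreasing adapted process and $M^n$ a continuous local martingale, both starting from $0$, such that
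\begin{equation}\label{eq:volterra}
X^n_t=G_0^n(t)+\int_0^t\big(M^n_{t-s}-\lambda X^n_{t-s}\big)\,K^n(s)\,ds,\qquad \langle M^n\rangle_t=\nu^2X^n_t,\qquad t\le T .
\end{equation}
Such pairs exist by \citet[Theorem~2.13]{AJ21}. We do not use their uniqueness in law.\\

Section~\ref{S:intuition} explains the idea and proves the inequality behind it. Section~\ref{S:main} states the theorem and three lemmas, which are proved in Section~\ref{S:proofs}. Appendices~\ref{A:topologies} and~\ref{A:classical} record the standard results that we quote.

\paragraph*{Notation.} $\D_T$ is the space of real c\`adl\`ag functions on $[0,T]$, and $\sim$ means equality in law. The letter $C$ denotes a finite constant that may change from line to line and depends only on $T,V_0,\lambda,\theta,\nu$ and $\sup_n h_n$.

\section{Intuition for the coupling}\label{S:intuition}

\begin{definition}[Inverse Gaussian process]
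For $\mu,\ell>0$, an inverse Gaussian process with parameters $(\mu,\ell)$ is a c\`adl\`ag L\'evy process $Y$ with $Y_0=0$ and
\[
\E\big[e^{iuY_t}\big]=\exp\Big(t\,\frac{\ell}{\mu}\Big[1-\sqrt{1-2iu\mu^2/\ell}\,\Big]\Big),\qquad u\in\R .
\]
In particular, $\E[Y_t]=\mu t$.
\end{definition}

For a continuous function $w$ on $\R_+$ with $w(0)=0$, define the passage times
\[
\cT_t(w):=\inf\{u\ge0:\ (1+\lambda)\,u-\nu\,w(u)>g_0\,t\},\qquad t\le T .
\]
If $w(u)/u\to0$ at infinity, as is almost surely the case for Brownian motion, then $t\mapsto\cT_t(w)$ is finite, nondecreasing and right-continuous. By continuity of $w$, it then satisfies
\begin{equation}\label{eq:level}
(1+\lambda)\,\cT_t(w)-\nu\,w\big(\cT_t(w)\big)=g_0\,t,\qquad t\le T .
\end{equation}
The law of these times is classical \citep[Example~1.3.21]{App09}; the strict inequality selects the right-continuous version.

\begin{lemma}\label{lem:IG}
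If $W$ is a standard Brownian motion, then $\cT(W)$ is an inverse Gaussian process with parameters $\big(\frac{g_0}{1+\lambda},\frac{g_0^2}{\nu^2}\big)$.
\end{lemma}

Suppose that $M^n_t=\nu W_{X^n_t}$ for a Brownian motion $W$, and set $Z_u:=(1+\lambda)u-\nu W_u$. Replacing $K^n(s)\,ds$ by a Dirac mass at $0$ and $G_0^n$ by $G_0$ turns \eqref{eq:volterra} into $Z_{X^n_t}=g_0t$. By \eqref{eq:level}, the passage time $\cT_t(W)$ solves this equation exactly. Path by path, that does not force $X^n_t$ to be near $\cT_t(W)$, because $Z$ visits the level $g_0t$ many times. Among integrable stopping times, however, the equation is stable.

\begin{lemma}\label{lem:wald}
Let $W$ be a Brownian motion with respect to some filtration, and $Z_u=(1+\lambda)u-\nu W_u$. Any two integrable stopping times $\sigma,\tau$ satisfy
\[
(1+\lambda)\,\E|\sigma-\tau|\le\E|Z_\sigma-Z_\tau| .
\]
\end{lemma}

\begin{proof}
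For an integrable stopping time $\rho$, the martingale $W_{\cdot\wedge\rho}$ is bounded in $L^2$, which gives Wald's identity $\E[Z_\rho]=(1+\lambda)\E[\rho]$. Apply it to $\sigma\vee\tau$ and to $\sigma\wedge\tau$, and subtract:
\[
(1+\lambda)\,\E|\sigma-\tau|=\E\big[Z_{\sigma\vee\tau}-Z_{\sigma\wedge\tau}\big]\le\E|Z_\sigma-Z_\tau| .\qedhere
\]
\end{proof}

\section{Main results}\label{S:main}

\subsection{Weak convergence to an inverse Gaussian process}

The weak convergence and items 1--3 below make up Theorem~3.1 of \citet{AAR}. The explicit condition on the subsequence and item~4 are by-products of our proof.

\begin{theorem}\label{thm:main}
Denote by $Y$ an inverse Gaussian process with parameters $\big(\frac{g_0}{1+\lambda},\frac{g_0^2}{\nu^2}\big)$. Then
\[
(X^n,M^n)\overset{n\to\infty}{\Longrightarrow}\big(Y,\,(1+\lambda)Y-G_0\big)\qquad\text{in }(\D_T^2,\,M_1\otimes S).
\]
Moreover, let $(n_l)_{l\ge0}$ be any subsequence with $\sum_l h_{n_l}<\infty$; one exists because $h_n\to0$. The probability space $([0,1],\mathcal B_{[0,1]},dt)$ carries c\`adl\`ag processes $(\hat X^l,\hat M^l)_{l\ge0}$ and $(\hat X,\hat M)$ with the following properties.
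\begin{enumerate}
\item $(\hat X^l,\hat M^l)\sim(X^{n_l},M^{n_l})$ for every $l$.
\item $(\hat X^l(\omega),\hat M^l(\omega))\to(\hat X(\omega),\hat M(\omega))$ in $M_1\otimes S$ for every $\omega\in[0,1]$.
\item $(\hat X,\hat M)\sim(Y,(1+\lambda)Y-G_0)$, and $\hat M=(1+\lambda)\hat X-G_0$ on $[0,T]$ almost surely.
\item $\E|\hat X^l_t-\hat X_t|+\E|\hat M^l_t-\hat M_t|\le C\,h_{n_l}$ for every $l$ and $t\le T$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{ss:main}, where the theorem is deduced from the next three lemmas.
\end{proof}

\subsection{Estimates}

The error in the limiting equation is measured by
\[
R^n_t:=(1+\lambda)X^n_t-M^n_t-g_0\,t .
\]

\begin{lemma}\label{lem:estimates}
For all $n\ge0$ and $0\le s\le t\le T$,
\[
\E[X^n_t-X^n_s]\le C\,(t-s)\qquad\text{and}\qquad\E|R^n_t|\le C\,h_n .
\]
\end{lemma}
\begin{proof}
See Section~\ref{ss:estimates}.
\end{proof}

\subsection{Coupling}

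This error controls the distance from $X^n$ to an inverse Gaussian process.

\begin{lemma}\label{lem:coupling}
For each $n$, an extension of the probability space carries a Brownian motion $W^n$ such that $M^n=\nu\,W^n\circ X^n$ and
\begin{equation}\label{eq:coupling}
(1+\lambda)\,\E\big|X^n_t-\cT_t(W^n)\big|\le\E|R^n_t|,\qquad t\le T .
\end{equation}
\end{lemma}
\begin{proof}
See Section~\ref{ss:coupling}.
\end{proof}

\subsection{Convergence of time-changed paths}

Convergence of the clock at fixed times is enough for both topologies.

\begin{lemma}\label{lem:paths}
Let $w:\R_+\to\R$ be continuous, and let $x_l,x\in\D_T$ be nonnegative and nondecreasing. Assume that $x_l(t)\to x(t)$ for all $t$ in a dense subset $Q$ of $[0,T]$ containing $0$ and $T$. Then $(x_l,w\circ x_l)\to(x,w\circ x)$ in $M_1\otimes S$.
\end{lemma}
\begin{proof}
See Section~\ref{ss:paths}.
\end{proof}

\section{Proofs}\label{S:proofs}

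\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}

\paragraph{Construction.} Let $\sum_l h_{n_l}<\infty$. Since the $W^n$ all have the same law, they can be realized as a single process. Precisely, take on $([0,1],\mathcal B_{[0,1]},dt)$ a Brownian motion $W$ and an independent uniform variable. Proposition~\ref{prop:transfer} provides continuous nondecreasing processes $\hat X^l$ on this space, starting from $0$, with $(W,\hat X^l)\sim(W^{n_l},X^{n_l})$. Set
\[
\hat M^l:=\nu\,W\circ\hat X^l,\qquad\hat X:=\cT(W),\qquad\hat M:=\nu\,W\circ\hat X,
\]
the last two being defined outside a Borel null set. Item~1 holds because $M^n=\nu W^n\circ X^n$. Item~3 follows from Lemma~\ref{lem:IG} and \eqref{eq:level}.

Inequality \eqref{eq:coupling} only involves the joint law of $(W^n,X^n)$. Together with Lemma~\ref{lem:estimates}, it therefore gives
\begin{equation}\label{eq:rate}
\E|\hat X^l_t-\hat X_t|\le C\,h_{n_l},\qquad t\le T .
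\end{equation}
The difference between $\hat M^l_t-\hat M_t$ and $(1+\lambda)(\hat X^l_t-\hat X_t)$ has the law of $-R^{n_l}_t$, so item~4 follows.

\paragraph{Pathwise convergence.} Let $Q:=\{qT:\ q\in\mathbb Q\cap[0,1]\}$. By \eqref{eq:rate}, $\sum_l|\hat X^l_t-\hat X_t|$ has finite expectation for each $t$. Hence, outside a Borel null set, $\hat X^l_t\to\hat X_t$ for all $t\in Q$. Lemma~\ref{lem:paths} with $w=\nu W(\omega)$ gives item~2 outside this set. On the null sets, redefine $\hat X^l,\hat M^l,\hat X,\hat M$ to be zero. Item~2 then holds for every $\omega$, and the other items are unaffected.

\paragraph{Weak convergence.} Let $F:\D_T^2\to\R$ be bounded and continuous for $M_1\otimes S$. It is measurable by Appendix~\ref{A:topologies}. Items 1--3 and dominated convergence show that
\[
\E\big[F(X^{n_l},M^{n_l})\big]\longrightarrow\E\big[F(Y,(1+\lambda)Y-G_0)\big]
\]
whenever $\sum_l h_{n_l}<\infty$. Every subsequence has a further subsequence of this kind, so the whole sequence converges.\qed

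\subsection{Proof of Lemma \ref{lem:estimates}}\label{ss:estimates}

We drop the index $n$ from $X,M,K,R$ and $h$. Let $\kappa:=(1\vee T)^{\sup_n h_n}$, so that $\int_0^tK(s)\,ds=t^h\le\kappa$ and $0\le(G_0^n)'\le\kappa g_0$ on $[0,T]$.

\paragraph{Increments of $X$.} Let $\tau_k:=\inf\{t:X_t\ge k\}\wedge T$ and $m_k:=\E[X_{\tau_k}]\le k$. Since $\lambda X\ge0$, equation \eqref{eq:volterra} gives $X_{\tau_k}\le\kappa g_0T+\kappa\sup_{t\le\tau_k}|M_t|$. By Doob's $L^2$ inequality,
\[
m_k\le\kappa g_0T+2\kappa|\nu|\sqrt{m_k}\,.
\]
So $(m_k)$ is bounded, and $\E[X_T]<\infty$ by monotone convergence. Thus $M$ is a square-integrable martingale, and taking expectations in \eqref{eq:volterra} yields
\[
\E[X_t]=G_0^n(t)-\lambda\int_0^t\E[X_{t-s}]\,K(s)\,ds .
\]
The integral is nondecreasing in $t$, because $X$ is nonnegative and nondecreasing. Therefore
\[
\E[X_t-X_s]\le G_0^n(t)-G_0^n(s)\le\kappa g_0\,(t-s).
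\]

\paragraph{Bound on $R$.} Put $U:=M-\lambda X$. Since $\E[(M_t-M_s)^2]=\nu^2\,\E[X_t-X_s]$, the previous bound gives $\E|U_t-U_s|\le C\sqrt{t-s}$, and in particular $\E|U_t|\le C\sqrt t$. As $R_t=X_t-U_t-g_0t$, equation \eqref{eq:volterra} can be written
\[
R_t=\lambda\theta\,t\,\frac{t^h-1-h}{1+h}+(t^h-1)\,U_t+\int_0^t(U_{t-s}-U_t)\,K(s)\,ds .
\]
Hence
\[
\E|R_t|\le C\Big(h+\sqrt t\,|t^h-1|+h\int_0^ts^{h-1/2}\,ds\Big).
\]
The last integral is at most $2\kappa\sqrt T$. The mean value theorem applied to $r\mapsto t^r$ gives $|t^h-1|\le\kappa h|\log t|$, and $\sqrt t\,|\log t|$ is bounded on $(0,T]$. Thus $\E|R_t|\le Ch$.\qed

\subsection{Proof of Lemma \ref{lem:coupling}}\label{ss:coupling}

Adjoin an independent Brownian motion $B$ to the probability space, and set
\[
N_t:=M^n_{t\wedge T}/\nu+B_{(t-T)^+},\qquad t\ge0 .
\]
This is a continuous local martingale in the enlarged filtration, with $\langle N\rangle_t=X^n_{t\wedge T}+(t-T)^+$. By Proposition~\ref{prop:DDS}, there are a right-continuous filtration $\mathcal G$ and a $\mathcal G$-Brownian motion $W^n$ such that $M^n=\nu W^n\circ X^n$ and each $X^n_t$ is a $\mathcal G$-stopping time. The passage time $\cT_t(W^n)$ is also a $\mathcal G$-stopping time. Both times are integrable, by Lemmas~\ref{lem:estimates} and~\ref{lem:IG}. With $Z_u:=(1+\lambda)u-\nu W^n_u$, identity \eqref{eq:level} gives
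\[
Z_{X^n_t}-Z_{\cT_t(W^n)}=(1+\lambda)X^n_t-M^n_t-g_0t=R^n_t .
\]
So \eqref{eq:coupling} is Lemma~\ref{lem:wald} for these two times.\qed

\subsection{Proof of Lemma \ref{lem:paths}}\label{ss:paths}

Convergence in a product is coordinatewise, and $x_l\to x$ in $M_1$ by Proposition~\ref{prop:M1}. It remains to check Definition~\ref{def:S} for $w\circ x_l$. Since $x_l(T)\to x(T)$, all the functions $x_l,x$ take values in one interval $[0,A]$. Given $\varepsilon>0$, choose a polynomial $p$ with $|p-w|\le\varepsilon$ on $[0,A]$. Then $v_l:=p\circ x_l$ and $v:=p\circ x$ are uniformly within $\varepsilon$ of $w\circ x_l$ and $w\circ x$.

Write $p=p_1-p_2$, where $p_1$ and $p_2$ have nonnegative coefficients. For $i=1,2$, the functions $p_i\circ x_l$ and $p_i\circ x$ are distribution functions of finite measures on $[0,T]$. We have $p_i\circ x_l\to p_i\circ x$ on the dense set $Q$, which contains $T$, so these measures converge weakly. Subtracting, $v_l$ and $v$ have bounded variation and $dv_l\to dv$ weakly.\qed

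\appendix

\section{The $M_1$ and $S$ topologies}\label{A:topologies}

The following criterion is all that we need to prove convergence in $M_1$.

\begin{proposition}[{\citealp[Corollary~12.5.1]{Whi02}}]\label{prop:M1}
A sequence of monotone functions $x_l\in\D_T$ converges to $x\in\D_T$ in $M_1$ if and only if $x_l(t)\to x(t)$ on a dense subset of $[0,T]$ that contains $0$ and $T$.
\end{proposition}

For $S$ we work from the definition. A c\`adl\`ag function $v$ of bounded variation is identified with the signed measure $dv$ on $[0,T]$ given by $dv([0,t])=v(t)$.

\begin{definition}[\citealp{Jak97}]\label{def:S}
Write $y_l\to_S y$ in $\D_T$ if, for every $\varepsilon>0$, there are $v_l,v\in\D_T$ of bounded variation such that $\|y_l-v_l\|_\infty\le\varepsilon$ for all $l$, $\|y-v\|_\infty\le\varepsilon$, and $\int f\,dv_l\to\int f\,dv$ for all continuous $f$ on $[0,T]$. The closed sets of the $S$ topology are the sets that are stable under $\to_S$ limits. In particular, $y_l\to_S y$ implies convergence in $S$.
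\end{definition}

Both topologies are weaker than Skorokhod's $J_1$ topology; see \citet[Chapter~12]{Whi02} and \citet[Theorem~2.13]{Jak97}. The latter is separable and metrizable, and its Borel $\sigma$-field is generated by the evaluations \citep[Section~12]{Bil99}. Consequently, a real function on $\D_T^2$ that is continuous for $M_1\otimes S$ is continuous for $J_1\otimes J_1$, and hence measurable with respect to the evaluations.

\section{Time change and transfer}\label{A:classical}

\begin{proposition}[Dambis--Dubins--Schwarz; {\citealp[Theorem~3.4.6 and Problem~3.4.5]{KS91}}]\label{prop:DDS}
Let $N$ be a continuous local martingale for a filtration $\mathcal F$ satisfying the usual conditions, with $N_0=0$ and $\langle N\rangle_\infty=\infty$. Put $\sigma_u:=\inf\{t:\langle N\rangle_t>u\}$ and $\mathcal G_u:=\mathcal F_{\sigma_u}$. Then $\mathcal G$ satisfies the usual conditions, $W_u:=N_{\sigma_u}$ is a $\mathcal G$-Brownian motion, $N=W\circ\langle N\rangle$, and each $\langle N\rangle_t$ is a $\mathcal G$-stopping time.
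\end{proposition}

\begin{proposition}[Transfer; {\citealp[Theorem~6.10]{Kal02}}]\label{prop:transfer}
Let $\xi$ and $\eta$ be random elements of Polish spaces $E$ and $E'$. There is a measurable map $\Phi:E\times[0,1]\to E'$ such that $(\tilde\xi,\Phi(\tilde\xi,\vartheta))\sim(\xi,\eta)$ whenever $\tilde\xi\sim\xi$ and $\vartheta$ is uniform on $[0,1]$ and independent of $\tilde\xi$.
\end{proposition}

In Section~\ref{ss:main}, $E$ is $C(\R_+)$ and $E'$ is the closed subset of $C([0,T])$ formed by the nondecreasing functions that vanish at $0$. The pair $(\tilde\xi,\vartheta)$ can be defined on $([0,1],\mathcal B_{[0,1]},dt)$, as can a random element with any prescribed law on a Polish space \citep[Lemma~3.22]{Kal02}.

\end{document}
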